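\documentclass[11pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,enumerate}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\g}[1]{\mathfrak{#1}}
\newcommand{\s}[1]{\mathsf{#1}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rad}{rad}

\begin{document}

\title[Polar actions on Riemannian products]{Polar actions on Riemannian products\\ and on spaces of mixed type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the ways in which a polar action on a product of two complete simply connected Riemannian manifolds can fail to be a product action. Its orbits are cut out by polar actions on the two factors, together with pullbacks of diagonal actions on Euclidean spaces, symmetric spaces of noncompact type and compact homogeneous spaces. No assumption is made on the cohomogeneity or on the geometry of the factors. As an application, we describe all polar actions on the product of a simply connected compact manifold, a Euclidean space and a Hadamard manifold in terms of polar actions on these three factors. For symmetric spaces and cohomogeneity one, this is a theorem of Otero, Solonenko and Tamaru.
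\end{abstract}

\keywords{Polar actions, cohomogeneity one actions, Riemannian products, symmetric spaces}
\subjclass[2020]{53C35, 57S20, 53C12}
\maketitle

\section{Introduction and main results}

A proper isometric action on a complete Riemannian manifold is \emph{polar} if some complete connected immersed submanifold, called a \emph{section}, meets all orbits and always meets them orthogonally. It is \emph{hyperpolar} if the sections are flat. Every action of cohomogeneity one is hyperpolar, with a normal geodesic as a section. On a reducible manifold, the first thing to decide about a polar action is whether it \emph{decomposes}, that is, whether its orbits are those of a product of actions on the factors.

Most of the known answers concern symmetric spaces. In nonnegative curvature, the work of Lytchak \cite{Lyt14} and Kramer and Lytchak \cite{KL14} splits a polar action into a hyperpolar action and actions on spaces of rank one. Kollross \cite{Kol17} showed that an indecomposable hyperpolar action on a space of compact type has cohomogeneity one or has the orbits of a Hermann action. Cohomogeneity-one actions on reducible spaces of noncompact type were treated by D\'iaz-Ramos, Dom\'inguez-V\'azquez and Otero \cite{DDO23}.

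Otero, Solonenko and Tamaru \cite{OST26} considered simply connected symmetric spaces $M_+\times M_0\times M_-$ whose factors are of compact, Euclidean and noncompact type. Their main theorem says that a cohomogeneity-one action on such a space decomposes unless it comes from an explicit family of ``diagonal'' foliations of $M_0\times M_-$. They also proved that cohomogeneity-one actions on the product of a simply connected compact manifold and a Hadamard manifold decompose. In higher codimension, Chen, Liu and Yang \cite{CLY26} have since classified the isoparametric submanifolds of products of two space forms. These include the principal orbits of polar actions on those products.

In this article we drop both the restriction on the cohomogeneity and the assumption that the space is symmetric. By a \emph{diagonal model} we mean a connected Lie group $\s G$ acting diagonally on a product $B_1\times B_2$ of one of the following types.
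\begin{itemize}
\item \emph{Euclidean type:} $B_1=B_2=\R^m$ and $\s G=\s K\ltimes\R^m$, where $\s K\subseteq\s{SO}_m$ is connected and acts irreducibly and polarly. We allow $m=1$.
\item \emph{Noncompact type:} $B_1=B_2$ is an irreducible symmetric space of noncompact type and $\s G=I^0(B_1)$.
\item \emph{Compact type:} $\s G$ is compact and semisimple, $B_i=\s G/\s K_i$ with $\s K_i$ closed and connected, and $\s K_1\times\s K_2$ acts hyperpolarly on $\s G$ with a bi-invariant metric.
\end{itemize}
Each model is itself a hyperpolar action on a product, for normal homogeneous metrics in the compact case. Our main result says that the two factors of a product can be coupled only through these models.

\begin{thmx}\label{A}
Let $M_1$ and $M_2$ be complete simply connected Riemannian manifolds, and let $\s H\subseteq I(M_1)\times I(M_2)$ be a closed connected subgroup acting polarly on $M_1\times M_2$. Then the closure $\s H_i$ of its projection to $I(M_i)$ acts polarly on $M_i$, with the same orbits as $\s H$. Moreover, there are finitely many diagonal models $(\s G^j,B_1^j,B_2^j)$, surjective homomorphisms $\s H\to\s G^j$ and equivariant submersions $\pi_i^j\colon M_i\to B_i^j$ such that the induced map
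\[
(M_1\times M_2)/\s H\longrightarrow M_1/\s H_1\times M_2/\s H_2\times\prod_j\,(B_1^j\times B_2^j)/\s G^j
\]
is a bijection. For the models of Euclidean or noncompact type, each $\pi_i^j$ is a Riemannian submersion up to a constant factor.
\end{thmx}

\begin{remark}
By the uniqueness of the de Rham decomposition, every connected group of isometries lies in $I(M_1)\times I(M_2)$ unless both factors have a Euclidean de Rham factor. Theorem~\ref{A} is a structure theorem: we do not claim that arbitrary data of this kind produce a polar action.
\end{remark}

For spaces of mixed type we obtain a necessary and sufficient condition. Let $M_-$ be a Hadamard manifold and $U$ a Euclidean vector space. Consider a closed connected subgroup $\s L\subseteq I(M_-)$ acting polarly and a smooth map $b\colon M_-\to U$. We call $(\s L,b)$ \emph{admissible} if
\begin{enumerate}[(i)]
\item $b\circ l-b$ is a constant $\chi(l)\in U$ for each $l\in\s L$, and
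\item for each nonzero $u\in U$, the gradient $V_u$ of $\ip bu$ has constant nonzero length and is tangent to the orbits of $\s L$.
\end{enumerate}
The group $\s L_b=\{(\chi(l),l):l\in\s L\}$ then acts on $U\times M_-$, by translations on the first factor. Its orbits are the graphs of the maps $b+c$, $c\in U$, over the orbits of $\s L$. This action does not decompose unless $U=0$.

\begin{thmx}\label{B}
Let $M=M_+\times M_0\times M_-$, where $M_+$ is a simply connected compact Riemannian manifold, $M_0=\R^n$, and $M_-$ is a Hadamard manifold without Euclidean de Rham factor. A proper isometric action of a connected Lie group on $M$ is polar if and only if it has the same orbits as a product action
\[
\s H_+\times\s H_0\times\s L_b\ \curvearrowright\ M_+\times U^\perp\times(U\times M_-),
\]
where $U\subseteq\R^n$ is a subspace, $\s H_+$ and $\s H_0$ are connected groups acting polarly, and $(\s L,b)$ is admissible.
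\end{thmx}

If $M_-=\s G_-/\s K_-$ is a symmetric space of noncompact type with base point $o$ and $\s G_-=I^0(M_-)$, the maps $b$ can be listed. Given an Iwasawa decomposition $\s G_-=\s{K}_-\s{AN}$ and a linear surjection $\phi\colon\g a\to U$, put
\[
b_\phi(na\cdot o)=\phi(\log a),\qquad n\in\s N,\ a\in\s A.
\]
The elements of $\s G_-$ that change $b_\phi$ by a constant form a group $\s Q_\phi$. It is parabolic, since it contains $Z_{\s K_-}(\g a)\s{AN}$.

\begin{thmx}\label{C}
Let $M_-$ be a symmetric space of noncompact type. Up to adding a constant to $b$, the admissible pairs are exactly the pairs $(\s L,b_\phi)$, for some Iwasawa decomposition and some $\phi$, in which $\s L\subseteq\s Q_\phi$ is a closed connected subgroup acting polarly with a section contained in a fiber of $b_\phi$.
\end{thmx}

The cohomogeneity in Theorem~\ref{B} is the sum of $\dim U$ and the cohomogeneities of $\s H_+$, $\s H_0$ and $\s L$. If it equals one and the action does not decompose, then $\dim U=1$ and these three groups are transitive. In the symmetric case the orbits are then the level sets of $(u,y)\mapsto u-b_\phi(y)$, and we recover the main theorem of \cite{OST26}. The hyperpolar foliations mentioned in the introduction of that paper arise from groups $\s N\subseteq\s L\subseteq\s{AN}$. Like that theorem, Theorems~\ref{B} and~\ref{C} reduce the problem to the single factors and do not classify the actions on them.

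\begin{example}
(a) Let $\s L\subseteq\s{SL}_3(\R)$ consist of the matrices $\left(\begin{smallmatrix}tk&v\\0&t^{-2}\end{smallmatrix}\right)$ with $t>0$, $k\in\s{SO}_2$ and $v\in\R^2$, and let $\chi=\log t$. We get a polar action of cohomogeneity two on $\R\times\s{SL}_3(\R)/\s{SO}_3$ that has singular orbits and does not decompose. By \cite{OST26}, this cannot happen in cohomogeneity one.

(b) Let $\mathrm{Nil}^3\to\R^2$ be the quotient of the Heisenberg group by its center. The group $\s{SO}_2\ltimes\mathrm{Nil}^3$ acts on $\R^2\times\mathrm{Nil}^3$ with cohomogeneity one, through the Euclidean model with $m=2$. So the curvature assumption on $M_-$ in Theorem~\ref{B} cannot be omitted.

(c) Neither can polarity: the diagonal action of $\s{SO}_3$ on $\mathbb S^2\times\R^3$ has cohomogeneity two and does not decompose.
\end{example}

The proof of Theorem~\ref{A} has three steps and uses no classification of actions. The first shows that the part of a section lying obliquely to the factors is flat.

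\begin{thmx}\label{D}
In the situation of Theorem~\ref{A}, the universal cover of a section is a Riemannian product $\Sigma_1\times\R^k\times\Sigma_2$, where $\Sigma_i$ covers a section of the action of $\s H_i$ on $M_i$. In particular, a polar action that is transitive on each factor is hyperpolar.
\end{thmx}

The flat factor carries a Euclidean reflection group. In the second step, a lemma on linear Hamiltonian flows turns each finite or trivial component of this group into a model of Euclidean or noncompact type. In the third, we show that the infinite components give bounded coadjoint orbits of $\s H$, and hence a model of compact type.

Section~\ref{sec:prelim} collects the background, and Sections~\ref{sec:products}--\ref{sec:compact} carry out the three steps. Theorems~\ref{B} and~\ref{C} are proved in Section~\ref{sec:mixed}.

\section{Preliminaries}\label{sec:prelim}

Lie algebras are denoted by gothic letters, and their elements are identified with the Killing fields they induce. Groups act on the duals of their Lie algebras by the coadjoint representation. The symbol $\ominus$ stands for an orthogonal complement. We will use that, for any real Lie algebra $\g l$, the ideal $[\g l,\rad\g l]$ acts nilpotently in every finite-dimensional representation of $\g l$ \cite[Ch.~I, \S5.3]{Bou}.

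\subsection{Polar actions}\label{sub:polar}
Let a closed connected group $\s H$ of isometries act polarly on a complete simply connected manifold $M$. We write $\nu_p$ for the normal space at $p$ to the orbit $\s H\cdot p$, and call $p$ \emph{regular} if this orbit is principal. Let $\sigma\colon\Sigma\to M$ be the universal cover of a section. We identify $T_z\Sigma$ with its image in $\nu_{\sigma(z)}$. The following facts can be found in \cite[\S1]{GZ12} and \cite{PT87}; for the generation by reflections, see \cite{AT06} and \cite[\S2.1]{Lyt14}.
\begin{enumerate}
\item[(P1)] The immersion $\sigma$ is totally geodesic. It induces an isometry $\Sigma/\s W\to M/\s H$, where $\s W$ is a discrete group generated by reflections. For each $w\in\s W$ there is $h\in\s H$ with $\sigma\circ w=h\circ\sigma$. The point $\sigma(z)$ is regular if and only if $\s W_z$ is trivial. On a geodesic of $\Sigma$ through a regular point, the nonregular points are isolated.
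\item[(P2)] For $p=\sigma(z)$, the representation of $\s H_p$ on $\nu_p$ is polar with section $T_z\Sigma$, and its orbits meet $T_z\Sigma$ in the orbits of $\s W_z$. Restriction is a bijection from the $\s H_p$-invariant polynomials on $\nu_p$ to the $\s W_z$-invariant polynomials on $T_z\Sigma$.
\item[(P3)] Equivariant normal fields along a principal orbit are parallel for the normal connection.
\end{enumerate}
We also use that a proper isometric action is polar if and only if the normal spaces of its principal orbits form an integrable distribution \cite{HLO06}, \cite[\S1]{GZ12}.

Gradients of invariant functions are tangent to sections. So (P2), applied to linear and quadratic polynomials, has the following consequences. Vectors of $T_z\Sigma$ fixed by $\s W_z$ are fixed by $\s H_p$. The symmetric $\s H_p$-equivariant endomorphisms of $\nu_p$ preserve $T_z\Sigma$ and correspond bijectively to the symmetric $\s W_z$-equivariant endomorphisms of $T_z\Sigma$. In particular, a $\s W_z$-invariant orthogonal decomposition $T_z\Sigma=\bigoplus E_k$ extends to an orthogonal decomposition of $\nu_p$ into the linear subspaces $\s H_p\cdot E_k$.

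\subsection{Two auxiliary lemmas}
The first lemma is a form of Wolf's theorem on noncompact isotropy irreducible spaces \cite{Wol68}.

\begin{lemma}\label{lem:wolf}
Let $B$ be a noncompact simply connected Riemannian manifold, and let $\s G\subseteq I(B)$ be a connected transitive Lie subgroup whose isotropy algebra $\g g_o$ acts irreducibly on $T_oB$. Then either $B=\R^m$ and $\s G$ contains the translations, or $B$ is an irreducible symmetric space of noncompact type and $\s G=I^0(B)$.
\end{lemma}

\begin{proof}
The subalgebra $\g g_o$ is maximal and contains no nonzero ideal. A nonzero abelian ideal of $\g g$ is therefore transitive, which gives the first case. If there is none, then $\g g$ is semisimple and noncompact. Being compactly embedded and maximal, $\g g_o$ is then the compact part of a Cartan decomposition, which gives the second case.
\end{proof}

\begin{lemma}\label{lem:lagr}
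Let $(S,\omega)$ be a symplectic vector space, $D\in\g{sp}(S)$ and $q(w)=\omega(w,Dw)$. Let $L_1,L_2$ be Lagrangian subspaces on which $q$ is positive definite. If $e^{sD}L_1\cap L_2=0$ for all $s\neq0$, then $L_1=L_2$.
\end{lemma}

\begin{proof}
Choose coordinates $(u,v)\in\R^n\times\R^n$ with $\omega((u,v),(u',v'))=u\cdot v'-v\cdot u'$, $L_2=\{u=0\}$ and $q(0,v)=|v|^2$. For $s>0$, the space $e^{sD}L_1$ is the graph $v=Q(s)u$ of a symmetric matrix, and $u\cdot Q'u=q(u,Qu)$. The flow preserves $q$, so $Q'>0$. There is $c>0$ with $q(u,v)\ge\frac12|v|^2-c|u|^2$. For a unit vector $u$, the function $\varphi=u\cdot Qu$ thus satisfies $\varphi'\geq\frac12\varphi^2-c$. As it is defined for all $s>0$, we have $\varphi\le\sqrt{2c}$. Hence $Q(s)$ increases to a limit $Q_\infty$ as $s\to\infty$, and the graph of $Q_\infty$ is $D$-invariant.

Replace $v$ by $v-Q_\infty u$. Then $Q_\infty=0$ and $D(u,v)=(Eu-v,-E^Tv)$ for some matrix $E$. The space $e^{sD}L_1$ is transversal to the invariant subspace $\{v=0\}$ for $s>0$, and hence for all $s$. So it is a graph $u=-G(s)v$, where $G'=1+EG+GE^T$ and $v\cdot G'v=q(-Gv,v)$. Thus $G$ is increasing and
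\begin{equation}\label{eq:G}
G(s)=e^{sE}G(0)e^{sE^T}+\int_0^se^{tE}e^{tE^T}dt .
\end{equation}
For $s>0$ we have $G=-Q^{-1}>0$, and $v\cdot G(s)v\to\infty$ as $s\to\infty$ for every $v\ne0$. By \eqref{eq:G}, no eigenvalue of $E^T$ has negative real part.

Suppose that $G(0)\neq0$, so that $G(0)$ has a positive eigenvalue. For $s<0$ the matrix $G(s)$ is invertible by hypothesis, so it has a positive eigenvalue too. The nested compact sets $\{v:|v|=1,\ v\cdot G(s)v\ge0\}$ therefore have a common element $v$. Put $\psi(s)=\int_0^s|e^{-tE^T}v|^2dt$. Evaluating \eqref{eq:G} at $-s$ gives $\psi(s)\le\|G(0)\|\psi'(s)$ for $s>0$, so $\psi$ grows exponentially. But $e^{-tE^T}$ grows at most polynomially as $t\to\infty$. Hence $G(0)=0$, that is, $L_1=L_2$.
\end{proof}

\section{Polar actions on products}\label{sec:products}

The goal of this section is Theorem~\ref{D}. Until the end of Section~\ref{sec:compact}, $M=M_1\times M_2$ and $\s H$ are as in Theorem~\ref{A}. We write $\xi=\xi_1+\xi_2$ for tangent vectors, $\pr_i\xi=\xi_i$, and $\sigma=(\sigma_1,\sigma_2)$. For $(x,y)\in M$, we denote by $\g h_x$ and $\g h_y$ the isotropy algebras of the actions on $M_1$ and $M_2$. Every statement has a counterpart with the two factors interchanged.

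\subsection{The oblique part of a section}
Define a symmetric endomorphism $P$ of $\nu_p$ by $\ip{P\xi}\eta=\ip{\xi_1}{\eta_1}$. Then
\[
J\xi=\xi_1-P\xi
\]
is the component of $\xi_1$ tangent to the orbit. By Subsection~\ref{sub:polar}, $P$ restricts to a $\s W$-invariant tensor on $\Sigma$, which is parallel because $\sigma$ is totally geodesic. The de Rham theorem gives $\Sigma=\prod_\lambda\Sigma(\lambda)$, where $\lambda\in[0,1]$ runs through the eigenvalues of $P$. Each reflection in $\s W$ preserves the factors and so acts on only one of them. Hence $\s W$ splits accordingly; compare \cite[\S4.1]{Lyt14}.

Let $A$ denote the shape operator of a principal orbit. For hypersurfaces, part (a) of the next lemma is the familiar consequence of a constant angle function \cite{Urb19,CLY26}.

\begin{lemma}\label{lem:skew}
Let $p$ be regular, let $\xi,\eta\in\nu_p$, and let $X\in\g h$ satisfy $X(p)=J\xi$.
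\begin{enumerate}[\normalfont(a)]
\item We have $A_\xi J\eta=-A_\eta J\xi$. In particular, $A_\xi J\xi=0$.
\item If $A_\eta J\xi=0$, then $e^{sX}_*\eta$ is parallel in $M$ along the curve $e^{sX}p$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (P3), $\nabla_\xi Y=-A_\xi Y(p)$ for all $Y\in\g h$. Hence
\[
-\ip{A_\xi J\eta}{Y(p)}=\ip{\nabla_\xi Y}{\eta_1}=\ip{\nabla_{\xi_1}Y}{\eta_1},
\]
which is skew-symmetric in $\xi$ and $\eta$. The covariant derivative in (b) is $-e^{sX}_*A_\eta J\xi$.
\end{proof}

\begin{proposition}\label{prop:flat}
If $0<\lambda<1$, then $\Sigma(\lambda)$ is flat.
\end{proposition}

\begin{proof}
Let $\gamma=(\gamma_1,\gamma_2)$ be a geodesic of the section that starts at a regular point $p$ with velocity $\xi$ tangent to $\Sigma(\lambda)$. Choose $X\in\g h$ with $X(p)=J\xi=(1-\lambda)\xi_1-\lambda\xi_2$. By Lemma~\ref{lem:skew}, both components of $e^{sX}_*\xi$ are parallel along $e^{sX}p$. So this curve is a geodesic, and
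\begin{equation}\label{eq:transl}
e^{sX}\gamma(t)=\bigl(\gamma_1(t+(1-\lambda)s),\,\gamma_2(t-\lambda s)\bigr).
\end{equation}
In particular, $X(\gamma(t))=J\gamma'(t)$ for all $t$. Moreover, $e^{sX}$ acts on the parallel fields along $\gamma_1$ as a one-parameter group $O_s$ of orthogonal maps. Let $\mathcal E$ be the space of parallel fields along $\gamma$ tangent to $\Sigma(\lambda)$, and define $C(s)\in\operatorname{End}(\mathcal E)$ by
\[
\ip{C(s)\eta}\zeta=\ip{\eta_1}{O_s\zeta_1}.
\]
We view Jacobi fields of $\Sigma(\lambda)$ along $\gamma$ as curves in $\mathcal E$. They solve $Y''+R(t)Y=0$, where $R(t)$ is the Jacobi operator.

Fix $t$ such that $p'=\gamma(t)$ is regular. Let $\eta\in\mathcal E$, and let $Y$ be the Jacobi field with $Y(t)=0$ and $Y'(t)=\eta$. Choose $X'\in\g h$ with $X'(p')=J\eta$. Applying \eqref{eq:transl} at $p'$ to the vector $\xi^\varepsilon=\gamma'(t)+\varepsilon\eta$ gives
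\[
e^{s(X+\varepsilon X')}\exp_{p'}(\lambda s\xi^\varepsilon)=\exp_{p'}(s\xi_1^\varepsilon).
\]
Differentiating at $\varepsilon=0$, we see that $e^{sX}_*Y(t+\lambda s)$ and $(Y(t+s)_1,0)$ differ by a vector tangent to the orbit. Pairing with the normal vectors $e^{sX}_*\zeta$, $\zeta\in\mathcal E$, yields
\begin{equation}\label{eq:C}
Y(t+\lambda s)=C(s)\,Y(t+s)\qquad\text{for all }s\in\R.
\end{equation}
Since $Y(t+s)=s\eta-\frac{s^3}6R(t)\eta+O(s^4)$, it follows that
\[
C(s)=\lambda+\tfrac16\lambda(1-\lambda^2)R(t)s^2+O(s^3).
\]
The left-hand side does not depend on $t$, and the regular times are dense. So $R(t)$ is constant.

Let $\eta$ be a unit eigenvector of $R$ with eigenvalue $\kappa$, and put $c(s)=\ip{\eta_1}{O_s\eta_1}$. As $c(s)\le c(0)=\lambda$, the expansion shows that $\kappa\le0$. If $\kappa=-k^2<0$, then \eqref{eq:C} gives $c(s)=\sinh(\lambda ks)/\sinh(ks)$, which tends to $0$ as $s\to\infty$. This is impossible, because $O_s$ comes arbitrarily close to the identity for arbitrarily large $s$. Hence $R=0$. So the curvature of $\Sigma(\lambda)$ vanishes on a dense set, and thus everywhere.
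\end{proof}

We can now write
\[
\Sigma=\Sigma_1\times\g s\times\Sigma_2,\qquad\Sigma_1=\Sigma(1),\quad\Sigma_2=\Sigma(0),
\]
where $\g s$ is a Euclidean vector space on which $P$ and $1-P$ are invertible. The map $\sigma_1$ does not depend on the $\Sigma_2$-coordinate, and $\sigma_2$ does not depend on the $\Sigma_1$-coordinate. We regard the elements of $\g s$ both as parallel fields on $\Sigma$ and as translations $z\mapsto z+a$. Fix a regular point $p_0=\sigma(z_0)$ and a linear map $\g s\to\g h$, $\xi\mapsto X_\xi$, with $X_\xi(p_0)=J\xi$. Put $g_\xi=e^{X_\xi}$.

\begin{proposition}\label{prop:slide}
For all $z\in\Sigma$ and $\xi\in\g s$ we have $g_\xi\sigma(z)=(\sigma_1(z+(1-P)\xi),\sigma_2(z-P\xi))$. Equivalently, for all $a,a'\in\g s$,
\begin{equation}\label{eq:slide}
\bigl(\sigma_1(z+a),\sigma_2(z+a')\bigr)=g_{a-a'}\,\sigma\bigl(z+Pa+(1-P)a'\bigr).
\end{equation}
\end{proposition}

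\begin{proof}
Let $\eta\in\nu_{p_0}$. As $\xi$ is tangent to a flat factor of the section, the curvature operator $R(\xi,\eta)$ of $M$ annihilates $\nu_{p_0}$. It commutes with $\pr_1$, so it also annihilates $J\xi$. The normal bundle is flat by (P3), so the Ricci equation and Lemma~\ref{lem:skew}(a) give
\[
0=\ip{[A_\xi,A_\eta]J\xi}{J\eta}=-|A_\eta J\xi|^2 .
\]
By Lemma~\ref{lem:skew}(b), $g_{s\xi}$ acts on $\nu_{p_0}$ by parallel transport along $g_{s\xi}p_0$. In particular, this curve is the geodesic with initial velocity $J\xi=((1-P)\xi)_1-(P\xi)_2$. The two sides of the first formula are therefore totally geodesic maps of $z$ with the same value and differential at $z_0$, so they agree.
\end{proof}

\subsection{The moment map}
For $p=(x,y)$ define a linear map $\mu_p\colon\nu_p\to\g h^*$ by
\[
\mu_p(\zeta)(Y)=\ip{Y(x)}{\zeta_1}=-\ip{Y(y)}{\zeta_2}.
\]
This is the moment map of the action on $TM_1$, evaluated at $\zeta_1$, and $\mu_{hp}(h_*\zeta)=h\cdot\mu_p(\zeta)$. A functional vanishing on $\g h_x$ has the form $\ip{\cdot}{\zeta_1}$, and one vanishing on $\g h_y$ has the form $-\ip{\cdot}{\zeta_2}$. The two agree exactly when $\zeta_1+\zeta_2\in\nu_p$. Thus
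\begin{equation}\label{eq:ann}
\mu_p(\nu_p)\text{ is the annihilator of }\g h_x+\g h_y .
\end{equation}

Let $\eta\in\g s$. Differentiating \eqref{eq:slide} in $z$ shows that the vector $(d_{z+a}\sigma_1(\eta),d_{z+a'}\sigma_2(\eta))$ is normal to the orbit. So $\ip Y{d_{z+a}\sigma_1(\eta)}=-\ip Y{d_{z+a'}\sigma_2(\eta)}$ for all $Y\in\g h$. The two sides depend on disjoint sets of variables, so both are constant. We conclude that
\begin{equation}\label{eq:mu}
\mu(\eta):=\mu_{\sigma(z)}(\eta)\text{ is independent of }z\text{ and is fixed by every }g_\xi .
\end{equation}
Proposition~\ref{prop:slide} also gives, for $p=\sigma(z)$, $\zeta\in\nu_p$ and $\xi\in\g s$,
\begin{equation}\label{eq:pair}
\mu_p(\zeta)(X_\xi)=\ip\zeta{P(1-P)\xi}.
\end{equation}
In particular, $\mu$ is injective on $\g s$. On the other hand, $\mu_p$ vanishes on vectors tangent to $\Sigma_1$ or $\Sigma_2$.

\subsection{The factors of the orbit space}
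A discrete Euclidean reflection group is a product of a trivial group and of irreducible groups, each of which is finite or has a simplex as its quotient \cite[Ch.~V, \S3]{Bou}. Applying this to each $\Sigma(\lambda)$ with $0<\lambda<1$ and choosing the origin suitably, we get
\[
\g s=\g s^+\oplus\g s^1\oplus\dots\oplus\g s^r,\qquad
\s W=\s W_1\times\s W_2\times\s W^+\times\s W^1\times\dots\times\s W^r .
\]
Here $\g s^+/\s W^+$ is compact, and the linear parts of $\s W^+$ fix no nonzero vector of $\g s^+$. Each $\g s^j$, $1\le j\le r$, lies in an eigenspace of $P$, and $\s W^j$ is a finite irreducible linear group on it. This includes the trivial group on a line. By Subsection~\ref{sub:polar}, at every $p=(x,y)\in M$ there is a corresponding orthogonal, equivariant decomposition
\begin{equation}\label{eq:nu}
\nu_p=\nu_x(\s H\cdot x)\oplus\nu_y(\s H\cdot y)\oplus\nu_p^+\oplus\nu_p^1\oplus\dots\oplus\nu_p^r .
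\end{equation}
The first two summands are the eigenspaces of $P$ for $1$ and $0$.

Let $f_i\colon M\to\Sigma_i/\s W_i$, $f^+\colon M\to\g s^+/\s W^+$ and $f^j\colon M\to\g s^j/\s W^j$ be the components of the orbit map. They are $1$-Lipschitz, and the regular set has full measure. This has the following consequence.
\begin{enumerate}
\item[(L)] If a smooth vector field on $M$ is orthogonal at all regular points to one summand of \eqref{eq:nu}, then the corresponding component of the orbit map is constant along its integral curves.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{D} and of the first assertion of Theorem~\ref{A}]
By (L), $f_1(x,y)$ depends only on $x$. Two points of $M_1$ with the same value of $f_1$ can be moved by $\s H$ to points $\sigma_1(z)$ and $\sigma_1(z+a)$ with $a\in\g s$. These lie in one orbit by Proposition~\ref{prop:slide}. So the orbits of $\s H$ in $M_1$ are the fibers of the continuous map $f_1$, and hence they are also the orbits of $\s H_1$. The restriction of $\sigma_1$ to a copy of $\Sigma_1$ is an isometric immersion that meets all of them orthogonally. The same holds for $M_2$.
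\end{proof}

To finish the proof of Theorem~\ref{A}, we must show that each of $f^1,\dots,f^r,f^+$ is the pullback of the orbit map of a diagonal model.

\section{Models of Euclidean and noncompact type}\label{sec:noncompact}

In this section we fix $j\in\{1,\dots,r\}$ and write $f=f^j$. Let $\lambda$ be the eigenvalue of $P$ on $\g s^j$, and put
\[
Z=f^{-1}(0),\qquad Z_y=\{x:(x,y)\in Z\},\qquad Z^x=\{y:(x,y)\in Z\}.
\]
We will show that $Z$ is a fiber product of $M_1$ and $M_2$ over a symmetric space.

For $p=(x,y)\in Z$ and $\xi\in\nu_p^j$, let $[\xi]=f(\exp_p\xi)$, a point of the cone $\g s^j/\s W^j$. By (P2), the level sets of $[\,\cdot\,]$ on $\nu_p^j$ are the orbits of $\s H_p$. By \eqref{eq:slide},
\begin{equation}\label{eq:cone}
f(\exp_xt\xi_1,y)=t\lambda[\xi]\qquad(t\ge0).
\end{equation}
Since $\nu_p^j$ lies in an eigenspace of $P$, we have
\begin{equation}\label{eq:orth}
\pr_i\nu_p^j\perp\pr_i(\nu_p\ominus\nu_p^j),\qquad i=1,2 .
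\end{equation}
In particular, $\pr_1\nu_p^j$ is tangent to $\s H\cdot x$, and $\mu_p$ is injective on $\nu_p^j$.

\begin{lemma}\label{lem:Z}
The set $Z$ is a closed submanifold with normal spaces $\nu_p^j$. The projections $Z\to M_i$ are surjective submersions with connected fibers. Every point of $M$ has the form $(\exp_x\xi_1,y)$ with $(x,y)\in Z$ and $\xi\in\nu^j_{(x,y)}$.
\end{lemma}

\begin{proof}
Let $\rho=\frac12|f|^2$. For each $p\in M$, the function $\rho\circ\exp_p$ is a polynomial on $\nu_p$ by (P2). If $p\in Z$, it is half the squared length of the $\nu_p^j$-component. By the slice theorem, $\rho$ is smooth and $Z$ is a submanifold with the stated normal spaces. These meet $TM_1$ and $TM_2$ trivially, so both projections are submersions.

Given $(x',y)\in M$, put $x=\exp_{x'}(-\lambda^{-1}(\nabla\rho)_1)$. If $(x',y)=\sigma(z)$, then $\nabla\rho$ is the $\g s^j$-component $a$ of $z$. By \eqref{eq:slide}, $(x,y)=g_{-a/\lambda}\sigma(z-a)\in Z$, and $x'=\exp_x\xi_1$ for $\xi=(g_{-a/\lambda})_*(a/\lambda)$. By equivariance, this proves the last assertion. It also shows that $x'\mapsto x$ is a smooth retraction of $M_1$ onto $Z_y$, so $Z_y$ is nonempty and connected. The same holds for $Z^x$.
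\end{proof}

Consider the smooth equivariant map $\Gamma(p)=\mu_p(\nu_p^j)$ from $Z$ to a Grassmannian of $\g h^*$.

\begin{lemma}\label{lem:gauss}
The map $\Gamma$ is constant on the fibers of both projections $Z\to M_i$.
\end{lemma}

\begin{proof}
We show that $d\Gamma$ vanishes on $T_p(\{x\}\times Z^x)$, where $p=(x,y)$. By density and equivariance, we may assume that $p=\sigma(z)$ with $\s W_z=\s W^j$. Then $\nu_p\ominus\nu_p^j=T_z\Sigma\ominus\g s^j$, and $\s H_p$ fixes this space pointwise. The orthogonal complement of $\g h_x\cdot y$ in $T_yM_2$ is $\pr_2\nu_p$, so \eqref{eq:orth} gives
\begin{equation}\label{eq:TZ}
T_yZ^x=\g h_x\cdot y\ \oplus\ \pr_2(T_z\Sigma\ominus\g s^j).
\end{equation}

Let $\eta\in T_z\Sigma\ominus\g s^j$ and $p_t=(x,\exp_yt\eta_2)$. By \eqref{eq:slide} and \eqref{eq:mu}, $p_t\in Z$ and $\mu(\g s^j)\subseteq\Gamma(p_t)$. As $\s H_p$ fixes $p_t$, we get $\Gamma(p)=\s H_p\cdot\mu(\g s^j)\subseteq\Gamma(p_t)$, and equality holds by dimension. This deals with the second summand in \eqref{eq:TZ}.

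For the first summand we must show that $\g h_x$ preserves $\Gamma(p)$. Take a nonzero $\xi\in\g s^j$ with trivial stabilizer in $\s W^j$, and put $\alpha=\mu(\xi)$. The $\s H_p$-translates of such $\alpha$ span $\Gamma(p)$, so it suffices to prove that $\g h_x\cdot\alpha\subseteq\Gamma(p)$.

Equip $S=\g h/\g h_\alpha$ with the symplectic form $\omega(Y,Y')=\alpha([Y,Y'])$. By \eqref{eq:mu}, $X_\eta\in\g h_\alpha$ for all $\eta\in\g s$. Hence $\ad X_\xi$ induces an element $D\in\g{sp}(S)$. The images $L_1$ and $L_2$ of $\g h_x$ and $\g h_y$ in $S$ are isotropic, because $\alpha$ vanishes on these subalgebras. For $s\ne0$, the point
\[
(g_{s\xi}x,y)=g_{(1-\lambda)s\xi}\,\sigma\bigl(z+\lambda(1-\lambda)s\xi\bigr)
\]
is regular. By \eqref{eq:ann} and \eqref{eq:mu}, the annihilator of $\Ad(g_{s\xi})\g h_x+\g h_y$ is therefore $\mu(\g s)$. By \eqref{eq:pair}, no nonzero element of $\mu(\g s)$ vanishes on $\g h_\alpha$. So $e^{sD}L_1+L_2=S$, which means that $e^{sD}L_1$ and $L_2$ are transversal Lagrangian subspaces.

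If $Y\in\g h_x$, then on $M_1$ we have $[Y,[X_\xi,Y]](x)=-(\nabla Y)^2X_\xi(x)$ and $X_\xi(x)=(1-\lambda)\xi_1$. Together with the same computation on $M_2$, this gives
\[
\omega(Y,DY)=(1-\lambda)|\nabla_{\xi_1}Y|^2\quad(Y\in\g h_x),\qquad
\omega(Y,DY)=\lambda|\nabla_{\xi_2}Y|^2\quad(Y\in\g h_y).
\]
If one of these vanishes, then $e^{tY}$ fixes $\xi_1$ or $\xi_2$, and so $Y\in\g h_\alpha$. Thus Lemma~\ref{lem:lagr} applies and gives $L_1=L_2$, that is, $\g h_x\cdot\alpha=\g h_y\cdot\alpha$.

An element of this space vanishes on $\g h_x$, $\g h_y$ and $\g h_\alpha$. By \eqref{eq:ann} and \eqref{eq:pair}, it equals $\mu_p(\zeta)$ for some $\zeta\in\nu_p\ominus\g s$. Such a $\zeta$ lies in $\nu_p^j\oplus T\Sigma_1\oplus T\Sigma_2$, so $\mu_p(\zeta)\in\Gamma(p)$.
\end{proof}

\begin{proposition}\label{prop:model}
There are a diagonal model $(\s G,B,B)$ of Euclidean or noncompact type, a surjective homomorphism $\s H\to\s G$ and equivariant submersions $\pi_i\colon M_i\to B$, Riemannian up to a constant factor, with the following properties.
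\begin{enumerate}[\normalfont(a)]
\item We have $Z=\{\pi_1(x)=\pi_2(y)\}$, and $f$ descends to a map on $B\times B$ whose fibers are the orbits of $\s G$.
\item For $p\in Z$, the horizontal space $\cH_i$ of $\pi_i$ is $\pr_i\nu_p^j$. It is tangent to the $\s H$-orbit in $M_i$, and $\g h_p$ acts irreducibly on it.
\item At each point of $\Sigma$, the map $d\sigma_i$ sends $\g s^j$ into $\cH_i$ and $T\Sigma\ominus\g s^j$ into $\cH_i^\perp$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{The submersions.} The normal space of $Z_y$ at $x$ is $\pr_1\nu^j_{(x,y)}$. Being tangent to $\s H\cdot x$, it is determined by $\Gamma(x,y)$. By Lemma~\ref{lem:gauss} it depends only on $x$, and it defines a smooth distribution $\cH_1$ on $M_1$. The $Z_y$ are closed connected integral manifolds of $\cH_1^\perp$ and cover $M_1$, so they are the leaves of a foliation. Let $B$ be the set of leaves, let $\pi_1(x)$ be the leaf through $x$, and let $\pi_2(y)=Z_y$. These maps are equivariant, and $Z=\{\pi_1(x)=\pi_2(y)\}$.

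Each map $\s H\times Z_y\to M_1$ is a submersion, so it has open image. As $M_1$ is connected, $\s H$ is transitive on $B$. Fix $p=(x,y)\in Z$ and $o=\pi_1(x)$. The stabilizer $\s H_o$ is closed, so $B=\s H/\s H_o$ is a manifold. Composing with the surjective submersions $\s H\times Z_y\to M_1$ and $\s H\times Z^x\to M_2$ shows that $\pi_1$ and $\pi_2$ are smooth. By equivariance they are fiber bundles. Their fibers are connected, so $B$ is simply connected and $\s H_o$ is connected.

\emph{The metric.} As subspaces of $\g h^*$, we have $T_o^*B=\Gamma(p)$. For $\alpha=\mu_p(\xi)$ with $\xi\in\nu_p^j$, we have $\pi_1^*\alpha=\ip\cdot{\xi_1}$ and $\pi_2^*\alpha=-\ip\cdot{\xi_2}$. Hence
\[
|\xi|^2=\lambda^{-1}|\pi_1^*\alpha|_x^2=(1-\lambda)^{-1}|\pi_2^*\alpha|_y^2 .
\]
The middle term does not involve $y$, and the last does not involve $x$. So this quadratic form in $\alpha$ is the same for all $(x,y)\in\pi_1^{-1}(o)\times\pi_2^{-1}(o)$. It defines an invariant metric on $B$ for which both $\pi_i$ are Riemannian submersions up to a constant factor.

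\emph{Descent of $f$.} Suppose that $\pi_2(y')=\pi_2(y)$, and let $x'\in M_1$. By Lemma~\ref{lem:Z}, we may choose $x\in Z_y$ so that $x'=\exp_x\xi_1$ with $\xi\in\nu^j_{(x,y)}$. There is $\xi'\in\nu^j_{(x,y')}$ with $\xi_1'=\xi_1$. As $f$ is $1$-Lipschitz, \eqref{eq:cone} gives $t\lambda\,d([\xi],[\xi'])\le d(y,y')$ for all $t>0$. So $[\xi]=[\xi']$ and $f(x',y)=f(x',y')$. Arguing likewise in the other variable, we see that $f$ descends to an invariant map $\bar f$ on $B\times B$. Since $f$ is unbounded, $B$ is noncompact.

\emph{The model.} The map $\xi\mapsto d\pi_1(\xi_1)$ is an $\s H_p$-equivariant homothety $\nu_p^j\to T_oB$, and
\[
\bar f(\exp_od\pi_1(\xi_1),o)=\lambda[\xi]
\]
by \eqref{eq:cone}. Hence the fibers of $\bar f(\cdot,o)$ are the orbits of $\s H_p$, and the fibers of $\bar f$ are the orbits of $\s H$. The formula also shows that $\s H_o$ and $\s H_p$ have the same orbits in $T_oB$. So these orbits are connected and are those of a polar representation. This representation is irreducible, because an equivariant orthogonal projection of $\nu_p^j$ is determined by its restriction to $\g s^j$, which commutes with $\s W^j$. Lemma~\ref{lem:wolf} now shows that the image $\s G$ of $\s H$ in $I(B)$ gives a diagonal model. This proves (a) and (b).

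For (c), given $z\in\Sigma$, use \eqref{eq:slide} to choose $a'\in\g s^j$ with $(\sigma_1(z),\sigma_2(z+a'))\in Z$. At this point, the differential of the section $g_{-a'}\circ\sigma$ has first component $d_z\sigma_1$. The claim for $i=1$ follows from (b) and \eqref{eq:orth}, and the case $i=2$ is the same.
\end{proof}

From now on we denote these objects by $B^j$, $\pi_i^j$ and $\cH_i^j$.

\section{The model of compact type}\label{sec:compact}

It remains to treat $f^+$. The main point is to find a compact quotient of $\s H$ through which this map factors.

\begin{lemma}\label{lem:bounded}
Every $\alpha\in\mu(\g s^+)$ has a bounded orbit in $\g h^*$.
\end{lemma}

\begin{proof}
Choose $z\in\Sigma$ whose components in $\g s^1,\dots,\g s^r$ vanish and whose stabilizer in $\s W^+$ is trivial. Let $p=(x,y)=\sigma(z)$, $B=\prod_jB^j$ and $o=(\pi_1^j(x))_j$. The stabilizer $\s H_\alpha$ contains $\s H_p$ and all $g_\xi$. By Propositions~\ref{prop:slide} and~\ref{prop:model}(c), the points $g_\xi o$ with $\xi\in\bigoplus_j\g s^j$ fill out the image of $\bigoplus_j\g s^j$ under
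\[
\textstyle\bigoplus_j\nu_p^j\cong T_oB\xrightarrow{\ \exp_o\ }B .
\]
Since $\s H_p\cdot\bigoplus_j\g s^j=\bigoplus_j\nu_p^j$, the group $\s H_\alpha$ is transitive on $B$. Thus $\s H=\s H_o\s H_\alpha$, and it suffices to bound $\s H_o\cdot\alpha$.

For $h\in\s H_o$, all components of the orbit map other than $f^+$ agree at $(hx,y)$ and at $p$. As $\g s^+/\s W^+$ is compact, there is a constant $c$, independent of $h$, such that $d(k^{-1}(hx,y),p)\le c$ for some $k\in\s H$. So $h=kk'$, where $k$ moves $y$ by at most $c$ and $k'$ moves $x$ by at most $c$.

Let $\bar{\g h}$ be the quotient of $\g h$ by the sum of the kernels of its actions on $M_1$ and $M_2$. Then $\alpha\in\bar{\g h}^*$. The isometries of $M_i$ that move a given point by at most $c$ form a compact set, and $\bar{\g h}$ is an $\s H$-equivariant subquotient of the Lie algebra of $I(M_i)$ for both $i=1$ and $i=2$. Hence $k$ and $k'$ act on $\bar{\g h}^*$ by operators that are bounded independently of $h$.
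\end{proof}

\begin{proposition}\label{prop:compact}
Suppose that $\g s^+\neq0$. There are a diagonal model $(\s G,B_1,B_2)$ of compact type, a surjective homomorphism $\s H\to\s G$ and equivariant submersions $\pi_i^+\colon M_i\to B_i$ such that $f^+$ descends to a map on $B_1\times B_2$ whose fibers are the orbits of $\s G$.
\end{proposition}

\begin{proof}
\emph{The group.} Let $\g i$ be the annihilator of $\s H\cdot\mu(\g s^+)$, an ideal of $\g h$. By Lemma~\ref{lem:bounded}, $\g g=\g h/\g i$ carries an invariant inner product. If $Y\in\g g$ is central, then by (P1) the functional $\xi\mapsto\mu(\xi)(Y)$ on $\g s^+$ is invariant under the linear parts of $\s W^+$. So it vanishes, and $Y=0$. Thus $\g g$ is compact and semisimple. The identity component $\s I$ of the kernel of $\s H\to\s{GL}(\g g)$ has Lie algebra $\g i$, and $\s G=\s H/\s I$ is compact by Weyl's theorem. For $Y\in\g i$, the fields $(Y_1,0)$ and $(0,Y_2)$ are orthogonal to $\nu^+$. By (L), $f^+$ is invariant under $\s I\times\s I$.

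\emph{The submersions.} Assign to $x\in M_1$ the map $\pi_1^+(x)=f^+(x,\cdot)$ on $M_2$. This assignment is $\s H$-equivariant, and $\s I$ acts trivially on its image. It is constant on $\exp_x\nu_x(\s H\cdot x)$, because $\nu_x(\s H\cdot x)$ is the first summand of \eqref{eq:nu} for every $y$. That set meets all orbits in $M_1$, so the image of $\pi_1^+$ is a single orbit $B_1=\s G/\s K_1$, with $\s K_1$ closed. The formula $\pi_1^+(h\exp_xv)=h\pi_1^+(x)$, for $v\in\nu_x(\s H\cdot x)$, shows that $\pi_1^+$ is a smooth submersion. As $M_1$ is simply connected, we may lift $\pi_1^+$ to a finite cover and assume that $\s K_1$ is connected. Define $\pi_2^+\colon M_2\to B_2=\s G/\s K_2$ in the same way. By construction, $f^+$ descends to $B_1\times B_2$.

By Proposition~\ref{prop:model}(c), $\cH_i^j$ is orthogonal to $\nu^+$ at all regular points. By (L), $d\pi_i^+$ vanishes on $\cH_i^j$, and hence on $d\sigma_i(\g s^j)$. So $\pi_i^+(\sigma_i(z))$ depends only on the $\g s^+$-component of $z$. It follows that the fibers of the descended map are single orbits.

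\emph{Hyperpolarity.} Let $(x,y)$ be regular, and take $\s K_1,\s K_2$ to be the stabilizers of $\pi_1^+(x)$ and $\pi_2^+(y)$. The fibers of $\varphi(h\s I)=f^+(hx,y)$ are the double cosets $\s K_2g\s K_1$. Near the identity, $\varphi$ is a smooth map to an open chamber in $\g s^+$. If $(hx,y)=k\sigma(z)$ with the $\g s^+$-component of $z$ in that chamber, then the differential of $\ip\varphi\xi$ at $h\s I$, right-translated to the identity, is $k\cdot\mu(\xi)$. For a bi-invariant metric, its length $|\mu(\xi)|$ does not depend on $h$. So $\varphi$ is locally a Riemannian submersion onto a flat space. By O'Neill's formula, horizontal planes in $\s G$ have zero curvature. Therefore $\g t=\g g\ominus(\g k_1+\g k_2)$ is abelian. Being the exponential image of a normal space, $\exp\g t$ meets all double cosets. It does so orthogonally, since $\g t\perp\g k_2+\Ad(e^Y)\g k_1$ for $Y\in\g t$.
\end{proof}

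\begin{proof}[Proof of Theorem~\ref{A}]
The map $(f_1,f_2,f^+,f^1,\dots,f^r)$ identifies $M/\s H$ with the product of the targets of its components. These targets were identified with $M_1/\s H_1$, $M_2/\s H_2$ and orbit spaces of diagonal models at the end of Section~\ref{sec:products} and in Propositions~\ref{prop:model} and~\ref{prop:compact}.
\end{proof}

\section{Polar actions on spaces of mixed type}\label{sec:mixed}

We now examine which models can occur when one factor is a Hadamard manifold, and deduce Theorems~\ref{B} and~\ref{C}.

\subsection{Gradient fields on Hadamard manifolds}
The curvature assumption enters through Cartan's fixed point theorem and the following lemma.

\begin{lemma}\label{lem:had}
Let $V$ be a gradient field of constant length on a Hadamard manifold. Let $X$ be a Killing field with $[X,V]=0$ and $X(y)=V(y)$, and put $E=\nabla(V-X)|_y$. If $w$ is a complex eigenvector of $E$ or of $E^T$ with eigenvalue in $i\R$, then
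\[
\nabla_wV=0,\qquad R(w,V)V=0,\qquad E^Tw=-Ew .
\]
These equations hold in particular for $w=\nabla\psi(y)$ whenever $(V-X)\psi=0$ near $y$.
\end{lemma}

\begin{proof}
The integral curves of $V$ are geodesics. So the flow of $V$ carries $w$ to a Jacobi field with initial derivative $\nabla_wV$. This flow is the composition of the isometric flow of $X$ with the flow of $V-X$, so the Jacobi field has length $|e^{sE}w|$. If $Ew=i\theta w$ with $\theta\in\R$, it is bounded on $\R$, and hence parallel by nonpositive curvature. This gives the first two equations, and the third follows from $E+E^T=2\nabla V$. Thus $\ker(E-i\theta)\subseteq\ker(E^T+i\theta)$. These kernels have the same dimension, so the eigenvectors of $E^T$ are covered too. Finally, differentiating $\ip{V-X}{\nabla\psi}=0$ at $y$ gives $E^T\nabla\psi(y)=0$.
\end{proof}

\begin{proposition}\label{prop:had}
Suppose that $M_2$ is a Hadamard manifold. Then $\g s^+=0$. If, in addition, $M_2$ has no Euclidean de Rham factor, then every model of Euclidean type given by Proposition~\ref{prop:model} has $m=1$.
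\end{proposition}

\begin{proof}
The first claim follows from a fixed point argument as in \cite[\S3]{OST26}. Let $\s G$ be as in Proposition~\ref{prop:compact}. By the theorems of Levi and Weyl, some compact subgroup of $\s H$ maps onto $\s G$. It fixes a point of $M_2$, so $B_2$ is a point. Then $\s G$ is transitive on $B_1\times B_2$, contradicting $\g s^+\ne0$.

Now suppose that $B^j=\R^m$ with $m\ge2$. Rescale $\R^m$ so that $\pi=\pi_2^j$ is a Riemannian submersion, and put $\cH=\cH_2^j$. For $v\in\R^m$, let $V_v=\nabla\ip\pi v$ be the horizontal lift of $v$. We show that $\nabla V_v$ vanishes at an arbitrary point $y$, so that $M_2$ has a Euclidean factor.

Choose $x$ with $p=(x,y)\in Z$. After translating by an element of $\s H$, we may assume that $p=\sigma(z)$ and $V_v(y)=-\lambda\xi_2$ with $\xi\in\g s^j$. Let $X=X_\xi$. By Proposition~\ref{prop:slide}, $e^{sX}y$ is the integral curve of $V_v$ through $y$. So $e^{sX}$ translates the line $\pi(y)+\R v$, and its linear part fixes $v$. Hence $[X,V_v]=0$, and Lemma~\ref{lem:had} applies. The field $V_v-X$ projects to a Killing field on $\R^m$ that vanishes at $\pi(y)$. Therefore $E^T$ preserves $\cH_y$ and is skew-symmetric on it, and the lemma gives $\nabla_wV_v=0$ for $w\in\cH_y$. As $y$ and $v$ are arbitrary, the fields $V_v$ commute. So $\cH$ is integrable, each leaf projects isometrically onto $\R^m$, and the leaf space is a manifold diffeomorphic to $\pi^{-1}(0)$.

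Let $\g h'\subseteq\g h$ be the stabilizer of the leaf $\Lambda$ through $y$. It contains $\g h_p$ and is transitive on $\Lambda$. By Proposition~\ref{prop:model}(b) and Lemma~\ref{lem:wolf}, its image $\g g'$ in the isometry algebra of $\R^m$ contains the translations. Since $m\geq2$, irreducibility gives $\R^m=[\g g',\R^m]\subseteq[\g g',\rad\g g']$. So we can choose $X$ anew, now in $[\g h',\rad\g h']$ and projecting to the constant field $v$. Then $[X,V_v]=0$, and $X=V_v$ along $\Lambda$.

The new operator $E$ vanishes on $\cH_y$. The quotient $T_yM_2/\cH_y$ is the tangent space of the leaf space at $\Lambda$. On it, $E$ is the action of $X$ in the isotropy representation of $\g h'$, up to sign. Hence $E$ is nilpotent. By Lemma~\ref{lem:had}, its kernel is orthogonal to its image. So $E=0$, and $\nabla V_v|_y=\frac12(E+E^T)=0$.
\end{proof}

\subsection{The proof of Theorem~\ref{B}}
Consider a polar action of a connected group on $M$. We may assume that the group is a closed subgroup of $I(M_+)\times I(M_0)\times I(M_-)$. Apply Theorem~\ref{A} to $M_+\times(M_0\times M_-)$. There is no model of compact type by Proposition~\ref{prop:had}, and none of the other types because $M_+$ is compact. So the orbits are those of a product $\s H_+\times\s H$ of closed connected groups acting polarly on $M_+$ and $M_0\times M_-$.

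Next apply Theorem~\ref{A} to $\s H$, with $M_1=M_0$ and $M_2=M_-$. By O'Neill's formula, $M_0$ has no Riemannian submersion onto a space of noncompact type. By Proposition~\ref{prop:had}, all models are therefore lines, on which $\s H$ acts by translations. Let $\pi_i=(\pi_i^1,\dots,\pi_i^r)\colon M_i\to\R^r$. By Proposition~\ref{prop:model}, the gradients of its components are mutually orthogonal, have constant nonzero length and are tangent to the orbits.

A smooth function on $\R^n$ whose gradient has constant length is affine. Indeed, along a gradient line its Hessian is a symmetric solution of $S'+S^2=0$ defined on all of $\R$, and so it vanishes. Hence $\pi_1=\ell\circ\pr_U+\text{const}$ for a subspace $U\subseteq\R^n$ and an isomorphism $\ell\colon U\to\R^r$. The group $\s H$ preserves the splitting $U^\perp\times U$, and its orbits in $M_0$ are tangent to $U$. So they are the products of $U$ with the orbits of a connected group $\s H_0$ acting polarly on $U^\perp$.

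Let $\s L$ be the closure of the projection of $\s H$ to $I(M_-)$, and let $b=\ell^{-1}\circ\pi_2$. Then $(\s L,b)$ is admissible. By Theorem~\ref{A}, two points $(v,u,y)$ of $U^\perp\times U\times M_-$ lie in the same $\s H$-orbit exactly when they give the same triple $(\s H_0\cdot v,\ \s L\cdot y,\ u-b(y))$. So $\s H$ has the orbits of $\s H_0\times\s L_b$.

Conversely, let $(\s L,b)$ be admissible. The group $\s L_b$ is closed, being a graph, and it suffices to show that it acts polarly. Given $u$ and $y$, choose $X\in\g l$ with $X(y)=V_u(y)$. It commutes with $V_u$ by (i). The field $V_u-X$ annihilates every $\s L$-invariant function $\psi$. It also annihilates $\ip b{u'}$, because $(V_u-X)\ip b{u'}$ is constant and vanishes at $y$. Lemma~\ref{lem:had} gives
\begin{equation}\label{eq:adm}
\nabla_wV_u=0\quad\text{and}\quad R(w,V_u)V_u=0
\end{equation}
whenever $w=V_{u'}(y)$ or $w$ is normal to a principal orbit of $\s L$. In particular, $[V_u,V_{u'}]=0$. From $0=\nabla\ip{V_u}{\nabla\psi}=\nabla_{V_u}\nabla\psi+\nabla_{\nabla\psi}V_u$ we also get $[V_u,\nabla\psi]=0$. On the regular set, the normal distribution of $\s L_b$ is spanned by the fields $(-u,V_u)$ and $(0,\nabla\psi)$. It is therefore integrable, since $\s L$ acts polarly. \qed

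\subsection{The proof of Theorem~\ref{C}}
The gradients $V_u$ of $b_\phi$ are $\s{AN}$-invariant, so they have constant length. Every normal vector to an orbit of a polar action is tangent to a section. For $\s L\subseteq\s Q_\phi$, condition (ii) therefore says that $b_\phi$ is constant on one, and hence on every, section. It remains to show that $b=b_\phi+\text{const}$ for every admissible pair $(\s L,b)$.

Let $\g g_-=\g k_y\oplus\g p_y$ be the Cartan decomposition at $y$, and let $T_u(y)\in\g p_y$ be the element with value $V_u(y)$. Put $\g u=[\g l,\rad\g l]$, which consists of nilpotent elements of $\g g_-$. We claim that $T=T_u(y)$ satisfies
\begin{equation}\label{eq:Tu}
[T,\g l]\subseteq\g u .
\end{equation}
Choose $X=T+X'\in\g l$ with $X'\in\g k_y$. At $y$ we have $\nabla_{V_u}X=\nabla_XV_u=\nabla_{V_u}V_u=0$, so $[X',T]=0$. Hence $\ad T$ is a real polynomial in $\ad X$ without constant term, and $[T,\g j]\subseteq[X,\g j]$ for every ideal $\g j$ of $\g l$.

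Let $\mathcal B$ be the invariant form on $\g g_-$ that induces the metric. On each simple ideal it is a positive multiple of the Killing form. For $Y\in\g l$ we have $\mathcal B(T,Y)=\ip{d\chi(Y)}u$, so $\mathcal B(T,[\g l,\g l])=0$. Thus $[T,\g l]$ lies in the kernel $\g j$ of $\mathcal B|_{\g l\times\g l}$. This ideal is solvable, because a nonzero semisimple subalgebra contains a nonzero elliptic element, on which $\mathcal B$ is negative. As $\ad T$ is diagonalizable, $[T,\g l]=[T,[T,\g l]]\subseteq[X,\g j]\subseteq\g u$. This proves \eqref{eq:Tu}.

The map $T_u\colon M_-\to\g g_-$ is $\s L$-equivariant. By \eqref{eq:Tu}, its derivatives along the orbits lie in $\g u$. Its derivative in a direction $w\in\g p_y$ is $[w,T_u(y)]+\nabla_wV_u$, which vanishes by \eqref{eq:adm} if $w$ is normal to a principal orbit. By density, $T_u(y)\in T_u(o)+\g u$ for all $y$.

By \eqref{eq:adm} and \eqref{eq:Tu}, the elements $T_u(o)$ commute and normalize $\g u$. Together with $\g u$, they span a solvable subalgebra whose adjoint action on $\g g_-$ has only real eigenvalues. Every such subalgebra lies in the part $\g a\oplus\g n$ of some Iwasawa decomposition \cite{Mos61}. As $\s{AN}$ is transitive, we may take $\g a\subseteq\g p_o$. Then $\g u\subseteq\g n$. For $g\in\s{AN}$, the element $\Ad(g^{-1})T_u(g\cdot o)$ lies in $\g p_o\cap(\g a\oplus\g n)=\g a$ and is congruent to $T_u(o)\in\g a$ modulo $\g n$. So it equals $T_u(o)$, which means that $db$ is $\s{AN}$-invariant. Hence $g\mapsto b(g\cdot o)-b(o)$ is a homomorphism $\s{AN}\to U$, surjective by (ii). It vanishes on the commutator subgroup $\s N$, and therefore $b=b_\phi+b(o)$ for a linear surjection $\phi\colon\g a\to U$. \qed

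\end{document}
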